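\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype,enumitem}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\kl}{kl}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\sub}{\mathrm{sub}}

\title{Non-signalling repetition exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We determine how fast the non-signalling value of a game decays under
parallel repetition. For every finite game, with any number of players,
the optimal probability of winning a prescribed fraction of $n$ copies is
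$\exp(-nE+O(\log n))$, where $E$ is the value of a single-letter convex
program. Its objective is a directed information, maximized over the
orderings of the players. The proof completes a nested family of marginal
bounds to an exactly non-signalling strategy. The formula leads to optimal
parallel repetition theorems. A two-player game of value $1-\epsilon$ has
repeated value at most $(1-\epsilon^2)^{n/2}$, and this rate is best
possible for every $\epsilon$. A $k$-player game of value $v$ has repeated
value at most $(C_kv)^{n/m}$, where $m=\binom{k}{\lfloor k/2\rfloor}$ cannot
be decreased. For games with independent questions we obtain a rate that
does not depend on the question sets. Already for three players, this rate
must depend on the number of answers and is smaller than every power of
$\epsilon$, because of a connection with the triangle removal lemma.
\end{abstract}

\section{Introduction}
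\label{sec:introduction}
\noindent\textbf{AI disclaimer.} {\it This manuscript, including its proofs,
was produced by an AI system. It has not been checked by a human referee.}

\medskip
In a one-round game, a referee sends correlated questions to $k$ players
and checks their answers. Parallel repetition runs $n$ independent copies
at once, in order to reduce the winning probability without adding players
or rounds. For classical players, exponential decay was proved by Raz
\cite{raz} for $k=2$, and recently for all $k$ \cite{gemini,mittal}. Exact
classical rates are known only for particular games, such as the CHSH game
\cite{ambainis}.

Non-signalling players may use any correlation that does not transmit
information. This class contains the entangled strategies, and soundness
against it underlies delegation of computation \cite{krr}. Holenstein
\cite{holenstein} proved exponential decay for two non-signalling players.
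For more players, decay holds when every question tuple can occur
\cite{bfs,arv,lw}, but it fails in general \cite{hy}. As formulated by
Lancien and Winter \cite{lw}, the parallel repetition problem asks whether
the value decays exponentially, and at which rate. Holmgren and Yang
\cite{hy} answered the first question. We answer the second, which to our
knowledge was open even for two players.

\subsection{Overview of main results}
A game $G$ consists of a law $\mu$ on question tuples $x=(x_1,\dots,x_k)$
and a predicate $V(x,a)\in\{0,1\}$, where $a=(a_1,\dots,a_k)$ is the tuple
of answers. Let $\omega(G)$ be its non-signalling value. We always assume
$k\ge2$ and $\omega(G)>0$. Let $\omega_n(G,t)$ be the largest probability
with which a non-signalling strategy wins at least $tn$ of $n$ copies. Thus
$\omega_n(G,1)=\omega(G^n)$ is the value of the repeated game.

We identify an ordering $\pi$ of the players with the set of its $k$
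\emph{steps} $(S,j)$, where $j$ is a player and $S$ is the set of players
preceding $j$. For a joint law $\tau$ of questions and answers, put
\begin{equation}
 J_\pi(\tau)=D(\tau_X\Vert\mu)+\sum_{(S,j)\in\pi}I(A_S;X_j\mid X_S)_\tau .
 \label{eq:J}
\end{equation}
The first term is the cost of atypical questions. The sum is a directed
information \cite{massey}. It measures what the answers given so far reveal
about the next question.

\begin{theorem}[Exact repetition exponent]
\label{thm:main}
For every game $G$ there is a constant $C$ such that, for all $n\ge1$ and
$0<t\le1$,
\begin{equation}
 (n+1)^{-C}e^{-nE(G,t)}\le\omega_n(G,t)\le e^{-nE(G,t)},
 \label{eq:main}
\end{equation}
where
\begin{equation}
 E(G,t)=\min_{\tau:\ \E_\tau V\ge t}\ \max_\pi J_\pi(\tau).
 \label{eq:E}
\end{equation}
\end{theorem}

In particular, $\omega(G^n)^{1/n}\to e^{-E(G)}$ with $E(G)=E(G,1)$. Each
$J_\pi$ is convex, so \eqref{eq:E} is a convex program on the alphabets of
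one copy of the game. It involves no auxiliary variables and no assumption
on the support of $\mu$. The proof is in Sections~\ref{sec:oneshot}
and~\ref{sec:exponent}.

\subsection{Relation to sub-non-signalling strategies}
Lancien and Winter \cite{lw} relaxed the non-signalling equalities to
inequalities. The resulting sub-non-signalling value decays exponentially
whenever it is below one, and Holmgren and Yang \cite{hy} showed that
$\omega(G^n)$ decays exponentially in exactly these cases. It is therefore
natural to ask whether the two rates agree.

Appendix~\ref{app:sub} determines the exponent $E_{\sub}$ of the
relaxation. It is obtained from \eqref{eq:E} by maximizing over subsets of
players instead of orderings, and it satisfies
\begin{equation}
 E_{\sub}(G,t)\le E(G,t)\le(k-1)E_{\sub}(G,t).
 \label{eq:sub-comparison}
\end{equation}
The factor $k-1$ is attained. Hence the relaxation has the correct rate for
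two players, but not in general for three or more.

\subsection{From joint laws to non-signalling strategies}
Each ordering factorizes $\tau$ into a sequential experiment, in which a
player receives a question and answers before the next question is drawn.
The answering factors form a strategy $Q_\pi$ that signals only from earlier
to later players. A non-signalling strategy has such a factorization for
all orderings at once. Both parts of the proof compare these two notions.

\paragraph{Converse.}
Following Tyagi and Watanabe \cite{tw}, we condition on the winning event
and reduce the resulting divergence to one coordinate. Their argument treats
one subset of players at a time. We apply the chain rule along a whole
ordering, so that the costs of successive steps add up.

\paragraph{Achievability.}
We show that one non-signalling strategy dominates $\min_\pi Q_\pi/k!$
pointwise. The same minimum can be formed for each subset of players. These
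minima are nested: each of them bounds the marginals of those with one more
player. Allowing the players to abstain, we turn the bounds into exact
marginal identities by inclusion--exclusion. The loss $k!$ does not depend
on the alphabets, so it is paid only once for the whole repeated game.
Evaluation on a single type class then gives the lower bound in
\eqref{eq:main}.

\subsection{Optimal bounds from the value of one copy}
Applications usually know only $\omega(G)$. Minimizing \eqref{eq:E} over
games of a given value gives the best bounds available from this
information.

\paragraph{Two players.}
If $\omega(G)\le v=1-\epsilon$ and $v<t\le1$, Theorem~\ref{thm:two} gives
\begin{equation}
 \omega(G^n)\le(1-\epsilon^2)^{n/2},\qquad
 \omega_n(G,t)\le\exp\bigl(-n\kl(t/2\Vert v/2)\bigr),
 \label{eq:intro-two}
\end{equation}
where $\kl$ is the binary relative entropy. The second inequality is the
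Chernoff bound with both probabilities halved. Both rates are optimal for
all values of the parameters. The earlier bounds on $\omega(G^n)$ are
$(1-\epsilon^2/6400)^n$ \cite{holenstein} and $(1-\epsilon^2/27)^n$
\cite{lw}, and Kempe and Regev \cite{kr} showed that the order $\epsilon^2$
is necessary. The bases of those bounds stay close to one as $v\to0$,
whereas \eqref{eq:intro-two} gives $\omega(G^n)\le(2v)^{n/2}$.

\paragraph{Any number of players.}
There is a three-player game with $\omega(G^n)=2/3$ for all $n$ \cite{hy},
so a general bound can be nontrivial only for sufficiently small values.
Theorem~\ref{thm:small} gives
\begin{equation}
 \omega(G^n)\le\bigl(C_k\,\omega(G)\bigr)^{n/m},\qquad
 m=\binom{k}{\lfloor k/2\rfloor},
 \label{eq:intro-small}
\end{equation}
with an explicit $C_k=2^{O(k^2)}$. No smaller $m$ works, whatever the
constant. For comparison, combining \cite{hk} with \cite{lw} gives the bound
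$(1-2^{-O(k^2)})^n$ for values below $2^{-O(k^2)}$, which does not improve
as the value decreases.

\subsection{Free games and related work}
A game is \emph{free} if its questions are independent. For three or more
non-signalling players, the rates proved in \cite{bfs,arv,lw} depend on the
question sets even for free games. Buhrman, Fehr, and Schaffner \cite{bfs}
point out this weakness. Lancien and Winter \cite{lw} trace it to the
question of whether approximately non-signalling strategies are uniformly
close to exact ones.

Let $\gamma(k,s,\epsilon)$ be the infimum of $E(G)$ over free $k$-player
games with at most $s$ answers per player and value at most $1-\epsilon$.
Theorem~\ref{thm:free} shows that
\begin{equation}
 \gamma(k,s,\epsilon)>0,\qquad
 \gamma(3,10,\epsilon)\le\epsilon^{c\ln(1/\epsilon)},\qquad
 \gamma(3,q^2,1/3)\le\frac1{q-1},
 \label{eq:intro-free}
\end{equation}
the second for small $\epsilon$ and the third for odd primes $q$. Thus the
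dependence on the questions can be removed. The dependence on $1/\epsilon$
is then superpolynomial, and the dependence on $s$ is at least polynomial.
For entangled players, in contrast, free games have a rate polynomial in
$\epsilon$ and $1/\ln s$ \cite{cwy}.

\paragraph{Related work and proof ingredients.}
The closest earlier converse is that of Tyagi and Watanabe \cite{tw}, whose
proof contains the bound $e^{-nE_{\sub}}$. Completing pointwise marginal
bounds to a bipartite non-signalling box is a known technique, both for
games \cite{ito,lw} and for channel simulation \cite{cao}. Oufkir and Berta
\cite[Lemma~3.2]{ob} combine such a completion with type classes to
implement a transformation of joint laws at polynomial cost. Our
achievability proof has this form too, with a multipartite completion in
place of the bipartite one. Multipartite conversions whose loss depends only
on $k$ are due to Holmgren and Yang \cite{hy} and Holden and Kalai
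\cite{hk}, for strategies that win with probability one or nearly one.
Letting players abstain is an idea from that line of work. The nested
hypothesis of Lemma~\ref{lem:completion} is what allows exponentially small
winning probabilities.

Small-value repetition for classical projection games is due to Dinur and
Steurer \cite{ds}. The function $\sqrt{1-\epsilon^2}$ is familiar from the
sharp Cheeger inequality \cite{mohar}, and our extremal two-player games use
finite pieces of Diestel--Leader graphs \cite{dl}. The results on free games
use the hypergraph testability theorem of Austin and Tao \cite{at}, and the
Ruzsa--Szemer\'edi graphs \cite{rs} built from Behrend's sets
\cite{behrend}.

\subsection{Conclusion and further questions}
The non-signalling value of every repeated game is determined up to a
polynomial factor by a convex program. We do not identify that factor. For
$k\ge3$, we determine the optimal power in \eqref{eq:intro-small}, but not
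the optimal constant. Our proof that $\gamma(k,s,\epsilon)>0$ gives no
explicit lower bound, and it would be interesting to know whether $\gamma$
is quantitatively equivalent to a removal lemma. Games with quantum
questions and answers need a different construction, since ours takes
pointwise minima.

\clearpage
\tableofcontents
\clearpage

\section{Repeated games and information parameters}
\label{sec:setup}
We use natural logarithms and write $\TV$ for total variation distance. Put
$[k]=\{1,\dots,k\}$ and
$\kl(p\Vert q)=p\ln\frac pq+(1-p)\ln\frac{1-p}{1-q}$. For $S\subseteq[k]$,
the tuple $(x_i)_{i\in S}$ is denoted by $x_S$, and $S\cup j$ abbreviates
$S\cup\{j\}$.

\subsection{Games and non-signalling constraints}
Player $i$ has finite nonempty question and answer sets $\cX_i,\cA_i$, with
products $\cX,\cA$. A strategy is a conditional distribution $P(a\mid x)$.
It is \emph{non-signalling} (NS) if, for every $S\subseteq[k]$, the marginal
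\begin{equation}
 P(a_S\mid x)=\sum_{a_{S^c}}P(a\mid x)
 \label{eq:ns}
\end{equation}
depends on $x$ only through $x_S$. As in \cite{bfs,lw,hy}, this is required
on all of $\cX$, including questions of probability zero. It suffices to
check the sets $S$ of size $k-1$, since the questions outside a smaller set
can be changed one at a time.

Write $\mu P$ for the joint law $\mu(x)P(a\mid x)$. Then $\omega(G)$ is the
maximum of $\E_{\mu P}V$ over NS strategies. In the repeated game, player
$i$ has alphabets $\cX_i^n,\cA_i^n$, and
\[
 \omega_n(G,t)=\max_{P\ \mathrm{NS}}\ (\mu^{\otimes n}P)
 \Bigl\{\sum_{u=1}^nV(x^u,a^u)\ge tn\Bigr\}.
\]

\subsection{Orderings and information densities}
Call a law $\tau$ on $\cX\times\cA$ \emph{admissible} if $\tau_X$ is
supported in the support of $\mu$. Other laws have $J_\pi=\infty$. Fix a
version of every conditional distribution of $\tau$ and $\mu$, choosing it
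arbitrarily when the conditioning event is null. For an ordering $\pi$,
define the strategy
\begin{equation}
 Q_\pi(a\mid x)=\prod_{(S,j)\in\pi}\tau(a_j\mid x_{S\cup j},a_S).
 \label{eq:Q}
\end{equation}
On the support of an admissible $\tau$, define
\begin{equation}
 \ell_{S,j}(x,a)=\ln\frac{\tau(x_j\mid x_S,a_S)}{\mu(x_j\mid x_S)},
 \qquad L_\pi=\sum_{(S,j)\in\pi}\ell_{S,j}.
 \label{eq:density}
\end{equation}
The chain rule gives, on this support,
\begin{equation}
 \tau(x,a)=\mu(x)Q_\pi(a\mid x)\,e^{L_\pi(x,a)}.
 \label{eq:factor}
\end{equation}
Expanding the mutual informations in \eqref{eq:J} therefore gives
\begin{equation}
 J_\pi(\tau)
 =\E_\tau\ln\frac1{\mu(X)}-\sum_{(S,j)\in\pi}H(X_j\mid X_S,A_S)_\tau
 =\E_\tau L_\pi=D(\tau\Vert\mu Q_\pi).
 \label{eq:J-entropy}
\end{equation}
Put $J=\max_\pi J_\pi$. Conditional entropy is continuous and concave in the
joint law, so $J$ is continuous and convex on the admissible laws. Since
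$\omega(G)>0$, some admissible law has $\E_\tau V=1$. The minimum in
\eqref{eq:E} is thus finite and attained.

\section{Joint laws and non-signalling strategies}
\label{sec:oneshot}
This section proves a converse and a construction for one copy of an
arbitrary game. Their constants do not depend on the alphabets, so they can
be applied directly to the repeated game.

\subsection{Converse: the conditioned law}
\begin{proposition}[One-shot converse]
\label{prop:converse}
Let $P$ be NS, let $F\subseteq\cX\times\cA$ have probability $p>0$ under
$\mu P$, and let $\tau$ be $\mu P$ conditioned on $F$. Then
$J(\tau)\le\ln(1/p)$.
\end{proposition}
\begin{proof}
Fix $\pi$. By \eqref{eq:ns}, the ratio
\[
 P(a_j\mid x_{S\cup j},a_S)
 =\frac{P(a_{S\cup j}\mid x_{S\cup j})}{P(a_S\mid x_S)}
\]
is a probability distribution in $a_j$ whenever its denominator is positive.
On the support of $\tau$, the product of these ratios over the steps of
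$\pi$ is $P(a\mid x)$. Hence
\[
 \ln\frac1p=D(\tau\Vert\mu P)
 =D(\tau\Vert\mu Q_\pi)+\sum_{(S,j)\in\pi}
 \E_\tau\ln\frac{\tau(A_j\mid X_{S\cup j},A_S)}{P(A_j\mid X_{S\cup j},A_S)}.
\]
Each summand is a conditional relative entropy and is nonnegative. Now use
\eqref{eq:J-entropy}.
\end{proof}

\subsection{Construction of non-signalling strategies}
\paragraph{Separate marginal bounds do not suffice.}
Suppose that each marginal of a nonnegative array is bounded by a
conditional distribution depending only on the corresponding questions. For
two players, the array can be increased to an NS strategy \cite{ito,lw}. For
three players this is impossible even after multiplication by a fixed
positive constant, as Proposition~\ref{prop:separation} shows. The bounds
for different subsets have to be related to one another.

\paragraph{Completing nested marginal bounds.}
The following relation is enough.

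\begin{lemma}[Nested completion]
\label{lem:completion}
Let $F_S(a_S\mid x_S)\ge0$ be given for all $S\subseteq[k]$, with
$F_\emptyset=1$. Suppose that, for all $j\notin S$ and all arguments,
\begin{equation}
 \sum_{a_j}F_{S\cup j}(a_{S\cup j}\mid x_{S\cup j})\le F_S(a_S\mid x_S).
 \label{eq:nested}
\end{equation}
Then some NS strategy $P$ satisfies $P(a\mid x)\ge F_{[k]}(a\mid x)/k!$ for
all $x,a$.
\end{lemma}
\begin{proof}
Put $W_S=\frac{(k-|S|)!}{k!}F_S$. Then $W_\emptyset=1$, and
\eqref{eq:nested} gives
\begin{equation}
 \sum_{j\notin S}\sum_{a_j}W_{S\cup j}(a_{S\cup j}\mid x_{S\cup j})
 \le W_S(a_S\mid x_S).
 \label{eq:weighted}
\end{equation}
For $S\subseteq T$, let $W_T(a_S\mid x_T)$ be the sum of $W_T(a_T\mid x_T)$
over $a_{T\setminus S}$. Give each player an additional answer $\bot$. For
$S\subseteq B\subseteq[k]$, define
\begin{equation}
 N_B(a_S,\bot_{B\setminus S}\mid x_B)
 =\sum_{T:\ S\subseteq T\subseteq B}(-1)^{|T\setminus S|}W_T(a_S\mid x_T).
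 \label{eq:completion}
\end{equation}
Here the players in $S$ give ordinary answers and the other players in $B$
answer $\bot$.

We first check that $N_{[k]}\ge0$. Fix $S,a_S,x$, and let $w_r$ be the sum
of $W_T(a_S\mid x_T)$ over all $T\supseteq S$ with $|T\setminus S|=r$. Apply
\eqref{eq:weighted} to each such $T$ and sum over $a_{T\setminus S}$ and
over $T$. Every set with $r+1$ additional players is counted $r+1$ times, so
$(r+1)w_{r+1}\le w_r$. The alternating sum $w_0-w_1+w_2-\cdots$ has
nonincreasing nonnegative terms, and is therefore nonnegative.

Next let $j\in B$ and $S\subseteq B\setminus\{j\}$. Summing $N_B$ over the
answer of player $j$, including $\bot$, gives
\[
 \sum_{T:\ S\cup j\subseteq T\subseteq B}(-1)^{|T\setminus S|-1}W_T(a_S\mid x_T)
 +\sum_{T:\ S\subseteq T\subseteq B}(-1)^{|T\setminus S|}W_T(a_S\mid x_T).
\]
The terms with $j\in T$ cancel, leaving $N_{B\setminus\{j\}}$. By induction,
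the marginal of $N_{[k]}$ on $B$ is $N_B$, which depends only on $x_B$. As
$N_\emptyset=1$, the array $N_{[k]}$ is an NS strategy on the enlarged answer
sets. When no player answers $\bot$, it equals $W_{[k]}=F_{[k]}/k!$.
Finally, let each player replace $\bot$ by a fixed ordinary answer. This
local operation preserves the NS conditions and can only increase the
probability of each $a\in\cA$.
\end{proof}

\paragraph{Obtaining nested bounds from a joint law.}
Taking a minimum over orderings produces the inequalities
\eqref{eq:nested}.

\begin{proposition}[One-shot achievability]
\label{prop:achievability}
For every admissible $\tau$ there is an NS strategy $P$ such that, on the
support of $\tau$,
\begin{equation}
 \mu(x)P(a\mid x)\ge\frac1{k!}\,\tau(x,a)\,e^{-\max_\pi L_\pi(x,a)}.
 \label{eq:achievability}
\end{equation}
\end{proposition}
\begin{proof}
For $S\subseteq[k]$, put
\[
 F_S(a_S\mid x_S)=\min_\rho\prod_{(T,i)\in\rho}\tau(a_i\mid x_{T\cup i},a_T),
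\]
where $\rho$ ranges over the orderings of $S$. Fix $j\notin S$ and
$(x_S,a_S)$, and append $j$ to an ordering that attains this minimum. This
shows that
\[
 F_{S\cup j}(a_{S\cup j}\mid x_{S\cup j})
 \le F_S(a_S\mid x_S)\,\tau(a_j\mid x_{S\cup j},a_S).
\]
Summing over $a_j$ gives \eqref{eq:nested}. Lemma~\ref{lem:completion}
supplies an NS strategy $P\ge\min_\pi Q_\pi/k!$, and \eqref{eq:factor} turns
this into \eqref{eq:achievability}.
\end{proof}

\section{Characterization of the exponent}
\label{sec:exponent}
The two one-shot propositions, applied to the repeated game, give
Theorem~\ref{thm:main}.

\subsection{Converse}
Suppose an NS strategy wins at least $tn$ copies with probability $p>0$. Let
$\Gamma$ be the joint law of all questions and answers conditioned on this
event, and let $\tau$ be the average of its $n$ coordinate marginals. Then
$\tau$ is admissible and $\E_\tau V\ge t$.

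Write $\mathbf X_j=(X_j^1,\dots,X_j^n)$, and similarly for other variables.
For every step $(S,j)$,
\begin{equation}
 H(\mathbf X_j\mid\mathbf X_S,\mathbf A_S)_\Gamma
 \le\sum_{u=1}^nH(X_j^u\mid X_S^u,A_S^u)_\Gamma
 \le nH(X_j\mid X_S,A_S)_\tau .
 \label{eq:subadditive}
\end{equation}
The first inequality uses subadditivity and removes conditioning. The second
uses concavity. Also
$\E_\Gamma\ln\mu^{\otimes n}(\mathbf X)=n\E_\tau\ln\mu(X)$. By
\eqref{eq:J-entropy}, $J_\pi(\Gamma)\ge nJ_\pi(\tau)$, where the left side
refers to the repeated game. The law $\tau$ is the same for every $\pi$.
Proposition~\ref{prop:converse} therefore gives
\[
 \ln(1/p)\ge nJ(\tau)\ge nE(G,t).
\]

\subsection{Achievability}
\label{sec:achievability}
Let $\tau$ attain \eqref{eq:E}, and put $Z=|\cX||\cA|$. Since $t>0$, the
support of $\tau$ contains a winning pair. Round every other probability
down to a multiple of $1/n$, and move the excess to that pair. The resulting
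type $\tau_n$ is admissible and satisfies
\[
 \E_{\tau_n}V\ge t,\qquad\TV(\tau_n,\tau)\le Z/n.
\]
By \eqref{eq:J-entropy}, each $J_\pi$ is a linear function plus a signed sum
of at most $2k$ entropies of marginals. The standard continuity bound for
entropy gives
\[
 nJ(\tau_n)\le nE(G,t)+O(\ln(n+1)),
\]
with a constant depending only on $G$.

Apply Proposition~\ref{prop:achievability} to the repeated game and the law
$\tau_n^{\otimes n}$. For a product law, the density $L_\pi$ is the sum of
the densities of the coordinates. On the type class of $\tau_n$ it therefore
equals $nJ_\pi(\tau_n)$, for all $\pi$ simultaneously. Every word in this
class wins at least $tn$ copies, and the class has probability at least
$(n+1)^{-Z}$ under $\tau_n^{\otimes n}$ \cite{csiszar}. Summing
\eqref{eq:achievability} over the class gives
\[
 \omega_n(G,t)\ge\frac{(n+1)^{-Z}}{k!}\,e^{-nJ(\tau_n)}.
\]
This completes the proof of Theorem~\ref{thm:main}.

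\subsection{Subsets of players and vanishing exponents}
\label{sec:subsets}
For a nonempty proper subset $S$ of $[k]$, define, as in \cite{tw},
\begin{equation}
 \begin{split}
 K_S(\tau)&=D(\tau_X\Vert\mu)+I(A_S;X_{S^c}\mid X_S)
 =D(\tau_{XA_S}\Vert\mu\,\tau_{A_S\mid X_S})\\
 &=\E_\tau\ln\frac1{\mu(X)}-H(X_S)-H(X_{S^c}\mid X_S,A_S),
 \end{split}
 \label{eq:K}
\end{equation}
and put $K=\max_SK_S$. Then
\begin{equation}
 K(\tau)\le J(\tau)\le(k-1)K(\tau).
 \label{eq:KJ}
\end{equation}
For the first inequality, choose an ordering $\pi$ that has $S$ as a prefix.
The chain rule gives
\[
 I(A_S;X_{S^c}\mid X_S)=\sum_{(T,j)\in\pi:\ T\supseteq S}I(A_S;X_j\mid X_T)
 \le\sum_{(T,j)\in\pi}I(A_T;X_j\mid X_T).
\]
For the second, the first step contributes zero to \eqref{eq:J}, and each of
the other $k-1$ steps $(S,j)$ contributes at most
$K_S(\tau)-D(\tau_X\Vert\mu)$.

Consequently, $E(G,t)=0$ if and only if some strategy wins with probability
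at least $t$ and satisfies the NS conditions on the support of $\mu$. These
are the honest-referee strategies of \cite{hy}. If $E(G)=0$, an optimal
$\tau$ equals $\mu Q_\pi$ for every $\pi$, so all $L_\pi$ vanish.
Proposition~\ref{prop:achievability}, applied to $\tau^{\otimes n}$, then
bounds $\omega(G^n)$ below by a constant, in agreement with the dichotomy of
Holmgren and Yang.

\appendix
\section{Sub-non-signalling strategies: agreement and separation}
\label{app:sub}
A nonnegative array $P(a\mid x)$ is \emph{sub-non-signalling} \cite{lw} if,
for every nonempty proper $S$, there is a conditional distribution $Q_S$
with $P(a_S\mid x)\le Q_S(a_S\mid x_S)$ for all arguments. This implies
$\sum_aP(a\mid x)\le1$. Define $\omega^{\sub}$ and $\omega_n^{\sub}$ by
optimizing over these arrays.

For an admissible $\tau$, define on its support
\begin{equation}
 U_S(x,a)=\frac{\mu(x)\,\tau(a_S\mid x_S)}{\tau(x,a_S)},\qquad
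 P_\tau(a\mid x)=\frac{\tau(x,a)}{\mu(x)}\min_SU_S(x,a),
 \label{eq:sub-strategy}
\end{equation}
and set $P_\tau=0$ elsewhere. Here $S$ ranges over the $M=2^k-2$ nonempty
proper subsets. Bounding the minimum by $U_S$ and summing over $a_{S^c}$
gives $P_\tau(a_S\mid x)\le\tau(a_S\mid x_S)$. Thus $P_\tau$ is
sub-non-signalling. Moreover,
\begin{equation}
 \E_\tau U_S\le1,\qquad\E_\tau\ln(1/U_S)=K_S(\tau).
 \label{eq:U}
\end{equation}

\begin{proposition}[Exponent of the relaxation]
\label{prop:sub}
Theorem~\ref{thm:main} holds for $\omega_n^{\sub}$ with the exponent
$E_{\sub}(G,t)=\min\{K(\tau):\E_\tau V\ge t\}$. If
$\omega^{\sub}(G)\le v<t\le1$, then
\begin{equation}
 E_{\sub}(G,t)\ge\kl(t/M\Vert v/M).
 \label{eq:sub-bound}
\end{equation}
\end{proposition}
\begin{proof}
The converse is the argument of \cite{tw}. If the winning event has mass
$p>0$, the normalized restriction $\Gamma$ to that event satisfies
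$\Gamma_{\mathbf X\mathbf A_S}\le\mu^{\otimes n}Q_S/p$. Hence
$K_S(\Gamma)\le D(\Gamma_{\mathbf X\mathbf A_S}\Vert\mu^{\otimes n}Q_S)
\le\ln(1/p)$. Both entropies in \eqref{eq:K} can be bounded as in
\eqref{eq:subadditive}. This gives $K_S(\Gamma)\ge nK_S(\tau)$ for the
average coordinate marginal $\tau$. For achievability, repeat
Section~\ref{sec:achievability} with the array \eqref{eq:sub-strategy} built
from $\tau_n^{\otimes n}$. On the type class, its factor $\min_SU_S$ equals
$e^{-nK(\tau_n)}$.

To prove \eqref{eq:sub-bound}, let $\tau$ be admissible with
$\E_\tau V\ge t$. Consider the measures
\[
 \alpha(x,a,S)=\frac{\tau(x,a)}M,\qquad
 \beta(x,a,S)=\frac{\tau(x,a)\,U_S(x,a)}M .
\]
The first is a probability law. By \eqref{eq:U}, the second has mass at most
one, and $\sum\alpha\ln(\alpha/\beta)\le K(\tau)$. For each $(x,a)$, select
one set minimizing $U_S(x,a)$. Let $F$ be the event that $V(x,a)=1$ and $S$
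is the selected set. Then
\[
 \alpha(F)\ge\frac tM,\qquad
 \beta(F)=\frac1M\sum_{x,a}\mu(x)P_\tau(a\mid x)V(x,a)\le\frac vM .
\]
The log-sum inequality on $F$ and its complement gives
$K(\tau)\ge\kl(\alpha(F)\Vert\beta(F))\ge\kl(t/M\Vert v/M)$.
\end{proof}

Equation~\eqref{eq:KJ} now gives \eqref{eq:sub-comparison}. A secret-sharing
game attains its upper bound.

\begin{proposition}[Separation]
\label{prop:separation}
For all $k,q\ge2$ there is a free $k$-player game with $E(G)=(k-1)\ln q$ and
$E_{\sub}(G,1)=\ln q$.
\end{proposition}
\begin{proof}
The questions are independent and uniform on $\mathbb Z_q$. Player $i$
answers with one element $a_{i,j}\in\mathbb Z_q$ for each $j>i$. The players
win if $\sum_{i<j}a_{i,j}=x_j$ for all $j\ge2$.

Under any law on winning pairs, the answers of players $1,\dots,j-1$
determine $X_j$ for $j\ge2$. The natural ordering and \eqref{eq:J-entropy}
give $E(G)\ge(k-1)\ln q$.

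Now let $\tau$ be uniform on winning pairs, so that $\tau_X=\mu$. The groups
of variables $(X_j,(A_{i,j})_{i<j})$ are independent for different $j$. The
shares of $X_j$ held by $S$ are independent of $X_j$ unless $S$ contains
$1,\dots,j-1$. Among the players $j\notin S$, only the smallest has this
property. Hence $K(\tau)\le\ln q$, and \eqref{eq:sub-comparison} forces
equality in both estimates.
\end{proof}

\section{The optimal bound for two players}
\label{app:two}
\begin{theorem}[Optimal two-player repetition]
\label{thm:two}
For $0<v<t\le1$,
\begin{equation}
 \inf\{E(G,t):\ G\text{ has two players},\ \omega(G)\le v\}
 =\kl(t/2\Vert v/2).
 \label{eq:two}
\end{equation}
For $t=1$, the right side is $-\frac12\ln(v(2-v))$, and free games approach
the infimum.
\end{theorem}
Together with Theorem~\ref{thm:main}, this proves \eqref{eq:intro-two} and
the optimality of both rates.
\begin{proof}
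For two players, $\omega^{\sub}=\omega$ \cite{ito,lw}. Indeed, at each $x$
the deficits $r_i(a_i)=Q_i(a_i\mid x_i)-P(a_i\mid x)$ have the same mass
$w$. Adding $r_1(a_1)r_2(a_2)/w$ whenever $w>0$ makes $P$ an NS strategy.
The lower bound in \eqref{eq:two} is thus \eqref{eq:sub-bound} with $M=2$.

For the upper bound, fix integers $1\le p<d/2$ and $h\ge2$. Consider the
graph with disjoint layers
\[
 \Lambda_l=[d-p]^l\times[p]^{h-l},\qquad0\le l\le h.
\]
Join a word in $\Lambda_l$ to a word in $\Lambda_{l+1}$ when they agree
outside coordinate $l+1$. Each vertex has $p$ neighbours in the preceding
layer and $d-p$ in the following layer, when these layers exist. The graph
is bipartite with maximum degree $d$. By K\H{o}nig's theorem, it has a proper
edge colouring $\chi$ with colours in $\mathbb Z_d$.

In the game $G_0$, the questions are independent and uniform on
$\mathbb Z_d$, and the answers are vertices. The players win if
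$\{a_1,a_2\}$ is an edge of colour $x_1+x_2$. If they win with $a_2$ in the
layer preceding that of $a_1$, then $x_1+x_2$ is one of $p$ colours
determined by $a_1$. Under an NS strategy, $X_2$ is uniform and independent
of $(X_1,A_1)$, so this has probability at most $p/d$. The other orientation
is symmetric. Thus
\[
 \omega(G_0)\le u:=2p/d.
\]

Define a winning law $\tau_0$ as follows. Choose $l$ uniformly from
$\{0,\dots,h-1\}$, then a uniform edge between $\Lambda_l$ and
$\Lambda_{l+1}$, and let $(A_1,A_2)$ be its endpoints in uniformly random
order. Choose $X_1$ uniformly and independently, and put
$X_2=\chi(A_1,A_2)-X_1$. This law is symmetric in the players. With
probability $1-1/h$, the vertex $A_1$ lies in an interior layer. Given such
a vertex, the edge leads to either adjacent layer with probability $1/2$,
and is uniform among the edges that do so. Their colours are distinct.
Consequently,
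\[
 H(X_2\mid X_1,A_1)=H(\chi(A_1,A_2)\mid A_1)
 \ge(1-1/h)\ln\bigl(2\sqrt{p(d-p)}\bigr).
\]
By \eqref{eq:J-entropy}, $J(\tau_0)=\ln d-H(X_2\mid X_1,A_1)$. Hence
\begin{equation}
 \limsup_{h\to\infty}J(\tau_0)\le-\tfrac12\ln(u(2-u)).
 \label{eq:layered}
\end{equation}

To treat a general threshold, put $\kappa=(t+v-tv)/(2-t)$. Then
$v<\kappa\le1$ and
\begin{equation}
 1-\kappa=\frac{(1-t)(2-v)}{2-t},\qquad2\kappa-v=\frac{t(2-v)}{2-t}.
 \label{eq:kappa}
\end{equation}
Let $G$ run $G_0$ with probability $\kappa$. Otherwise both players receive
a new question $*$ and lose. If $u\le v/\kappa$, then $\omega(G)\le v$. Let
$\tau$ follow $\tau_0$ with probability $t$, and otherwise put fixed answers
on the question $(*,*)$. Equation~\eqref{eq:J-entropy} gives
$J(\tau)=\kl(t\Vert\kappa)+tJ(\tau_0)$. Let $h\to\infty$, and then let the
rational number $u$ increase to $v/\kappa$. By \eqref{eq:layered} and
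\eqref{eq:kappa}, the infimum in \eqref{eq:two} is at most
\[
 \kl(t\Vert\kappa)-\frac t2\ln\frac{v(2\kappa-v)}{\kappa^2}
 =\frac t2\ln\frac tv+\Bigl(1-\frac t2\Bigr)\ln\frac{2-t}{2-v}
 =\kl(t/2\Vert v/2).
\]
For $t=1$ we have $\kappa=1$, and $G$ is the free game $G_0$.
\end{proof}

\section{Small-value repetition for any number of players}
\label{app:small}
\begin{theorem}[Optimal small-value power]
\label{thm:small}
Put $m=\binom{k}{\lfloor k/2\rfloor}$ and $C_k=e\,k!\,(k2^{k-1})^k$. Every
$k$-player game satisfies
\[
 \omega(G^n)\le\bigl(C_k\,\omega(G)\bigr)^{n/m}\qquad\text{for all }n\ge1.
\]
For every integer $q\ge2$, there is a $k$-player game with $\omega(G)=1/q$
and $\lim_n\omega(G^n)^{1/n}\ge q^{-1/m}$.
\end{theorem}

The exponent involves $\max_\pi\E_\tau L_\pi$, whereas
Proposition~\ref{prop:achievability} controls the value of one copy through
$\E_\tau\max_\pi L_\pi$. To compare them, we show that one ordering pays for
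all steps of another ordering that start at its prefixes. For a set $\theta$
of steps, write $L_\theta=\sum_{(S,j)\in\theta}\ell_{S,j}$.

\begin{lemma}[Comparison at common prefixes]
\label{lem:prefix}
Let $\tau$ be admissible and let $\pi,\sigma$ be orderings. Suppose that
$\theta\subseteq\pi$ and that $S$ is a prefix of $\sigma$ for every
$(S,j)\in\theta$. Then $\E_\tau e^{L_\theta-L_\sigma}\le1$.
\end{lemma}
\begin{proof}
Factorize $\mu$ along $\pi$. By \eqref{eq:density} and \eqref{eq:factor}, on
the support of $\tau$,
\begin{equation}
 \tau(x,a)\,e^{L_\theta-L_\sigma}
 =\prod_{(S,j)\in\theta}\tau(x_j\mid x_S,a_S)
  \prod_{(S,j)\in\pi\setminus\theta}\mu(x_j\mid x_S)\cdot Q_\sigma(a\mid x).
 \label{eq:hybrid}
\end{equation}
The sets $S$ occurring in $\theta$ are prefixes of both orderings. They cut
the players into consecutive blocks, which are the same for $\pi$ and
$\sigma$. Generate the variables block by block. Within a block, first draw
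all questions in the order $\pi$, using the two products in
\eqref{eq:hybrid}. Then draw all answers in the order $\sigma$, using the
factors of $Q_\sigma$. A question factor involves answers only from earlier
blocks, so each factor conditions only on variables already drawn. The right
side of \eqref{eq:hybrid} is therefore a probability law on $\cX\times\cA$.
Its mass on the support of $\tau$ is at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The subsets of $[k]$ can be partitioned into $m$ chains under inclusion
\cite{dtk}. For each chain $c$, choose an ordering $\sigma_c$ having all sets
in $c$ as prefixes. Let $\mathcal E_c$ be the set of all steps $(S,j)$ with
$S\in c$ and $j\notin S$. These sets partition the $N=k2^{k-1}$ possible
steps.

Let $\tau$ attain $E(G)$. For each $(x,a)$ in its support, choose an
ordering $\pi^*$ maximizing $L_\pi(x,a)$, and put
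$\Theta_c=\pi^*\cap\mathcal E_c$. Every possible value $\theta$ of this
random set satisfies the hypothesis of Lemma~\ref{lem:prefix} with
$\sigma=\sigma_c$. Summing over these values gives
\[
 \E_\tau\bigl[N^{-|\Theta_c|}e^{L_{\Theta_c}-L_{\sigma_c}}\bigr]
 \le\sum_{\theta\subseteq\mathcal E_c}N^{-|\theta|}\le e^{|\mathcal E_c|/N}.
\]
By Jensen's inequality,
\[
 \E_\tau L_{\Theta_c}\le J_{\sigma_c}(\tau)+\E_\tau|\Theta_c|\,\ln N
 +|\mathcal E_c|/N.
\]
The sets $\Theta_c$ partition the $k$ steps of $\pi^*$. Summing over $c$
therefore gives
\[
 \E_\tau\max_\pi L_\pi\le mE(G)+k\ln N+1.
\]
Since $\tau$ is supported on winning pairs,
Proposition~\ref{prop:achievability} and Jensen's inequality give
\[
 \omega(G)\ge\frac1{k!}\exp\bigl(-\E_\tau\max_\pi L_\pi\bigr)
 \ge\frac{e^{-mE(G)}}{C_k}.
\]
The upper bound in Theorem~\ref{thm:main} now proves the first claim.

For the second claim, the referee independently chooses a uniform set
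$B\subseteq[k]$ of size $\lfloor k/2\rfloor$ and a uniform
$r\in\mathbb Z_q$. Every player is told $B$, and the players outside $B$ are
also told $r$. The answers lie in $\mathbb Z_q$, and the players win if
$\sum_{i\in B}a_i=r$. Under an NS strategy, $A_B$ is independent of $r$
given $B$. Hence $\omega(G)=1/q$.

Let $\tau$ have question marginal $\mu$, let the answers in $B$ be uniform
subject to the winning equation, and let all other answers be zero. Consider
a step $(S,j)$ with $S\ne\emptyset$, so that $X_S$ determines $B$. If
$S\not\subseteq B$, then $X_S$ also determines $r$ and hence $X_j$. If
$S\subsetneq B$, then $A_S$ is independent of $r$. If $S=B$, then $A_S$
reveals $r$, which is the unknown part of $X_j$. Thus
\[
 I(A_S;X_j\mid X_S)=\Pr\{B=S\}\ln q.
\]
Each ordering has exactly one prefix of size $\lfloor k/2\rfloor$. It
follows that $J(\tau)=(\ln q)/m$, and Theorem~\ref{thm:main} completes the
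proof.
\end{proof}

\section{Free games and removal lemmas}
\label{app:free}
Recall that $\gamma(k,s,\epsilon)$ is the infimum of $E(G)$ over free
$k$-player games with at most $s$ answers per player and
$\omega(G)\le1-\epsilon$.

\begin{theorem}[Free games]
\label{thm:free}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For all $k,s$ and $\epsilon>0$ there is $\gamma_0>0$ such that every
free $k$-player game with at most $s$ answers per player satisfies
$\omega_n(G,t)\le e^{-\gamma_0n}$ whenever $\omega(G)+\epsilon\le t\le1$. In
particular, $\gamma(k,s,\epsilon)>0$.
\item There is $c>0$ such that
$\gamma(3,10,\epsilon)\le\exp(-c\ln^2(1/\epsilon))$ for all sufficiently
small $\epsilon$.
\item For every odd prime $q$, we have $\gamma(3,q^2,1/3)\le1/(q-1)$.
\end{enumerate}
\end{theorem}

\subsection{Three-player games with slow decay}
Suppose three players receive independent uniform questions from sets of
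size $N$. For each pair $i<j$ and each $(x_i,x_j)$, fix a nonempty relation
in $\cA_i\times\cA_j$ whose uniform law has uniform marginals. The players
win if all three pairs of answers lie in their relations. Call a question
triple \emph{blocked} if it has no winning answer. Assume that, for every
other triple, the uniform laws on its three relations are the pair marginals
of one law on $\cA$.

\begin{lemma}[Pairwise constraints]
\label{lem:pair}
If a fraction $\beta<1$ of the triples is blocked, then
\[
 \tfrac16(1-\beta)^n\le\omega(G^n)\le(1-\beta)^n.
\]
If there are $b$ blocked triples, no two of which agree in two coordinates,
then $\omega(G)\le1-b/(3N^2)$.
\end{lemma}
\begin{proof}
The upper bound on $\omega(G^n)$ holds because no copy may be blocked. For
the lower bound, let $F_{\{i\}}$ be uniform and let $F_{\{i,j\}}$ be uniform
on the relation. Let $F_{[3]}$ be the assumed joint law on unblocked triples
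and zero on blocked triples. This family satisfies \eqref{eq:nested}, and so
does its $n$th tensor power. Apply Lemma~\ref{lem:completion} to the latter.

Under an NS strategy, the probability $f_{ij}(x_i,x_j)$ that players $i,j$
violate their relation does not depend on the third question. On a blocked
triple, $f_{12}+f_{13}+f_{23}\ge1$. The $b$ given triples involve distinct
pairs of questions, so the sum of all values of the three functions $f_{ij}$
is at least $b$. Some pair of players therefore fails with probability at
least $b/(3N^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}(ii)]
The questions are the vertices of a tripartite graph, with one part for each
player. The answers are the ten two-element subsets of $[5]$. Two answers
must be disjoint if the questions are adjacent, and must share exactly one
element otherwise.

Triangles are blocked, because $[5]$ does not contain three disjoint pairs.
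Triples spanning zero, one, or two edges are won, up to the order of the
players, by
\[
 (12,13,14),\qquad(12,34,13),\qquad(12,34,35),
\]
respectively. The permutations of $[5]$ act transitively on the answers and
on each of the two relations. Applying a uniformly random permutation to a
winning answer thus gives the pair marginals required in
Lemma~\ref{lem:pair}.

We use the graph of Ruzsa and Szemer\'edi \cite{rs}. By Behrend's theorem
\cite{behrend}, there is an absolute constant $C>0$ such that, for every odd
$N\ge3$, some set $B\subseteq\{0,\dots,(N-1)/2\}$ of size at least
$Ne^{-C\sqrt{\ln N}}$ has no nontrivial three-term arithmetic progression.
Take three copies of $\mathbb Z_N$, with edges given by
\[
 x_2-x_1\in B,\qquad x_3-x_2\in B,\qquad x_3-x_1\in\{2y:y\in B\}.
\]
The triangles are exactly the $N|B|$ triples $(x,x+y,x+2y)$ with $y\in B$,
and any two coordinates determine the third. Lemma~\ref{lem:pair} applies
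with $\beta=|B|/N^2\le1/N$ and gives
\[
 \omega(G)\le1-\tfrac13e^{-C\sqrt{\ln N}},\qquad
 E(G)=-\ln(1-\beta)\le\frac1{N-1}.
\]
Choose the largest odd $N$ with $e^{-C\sqrt{\ln N}}\ge3\epsilon$. Then
$N\ge\exp(C^{-2}\ln^2(1/(3\epsilon)))-2$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}(iii)]
The questions lie in $\mathbb F_q$, and the answers are the $q^2$ affine
functions $\mathbb F_q\to\mathbb F_q$. Put
\[
 y_{12}=x_1-x_2,\qquad y_{23}=-2x_2-x_3,\qquad y_{13}=2x_1+x_3.
\]
The three relations are
\[
 a_1(y_{12})=a_2(y_{12}),\qquad a_2(y_{23})=a_3(y_{23}),\qquad
 a_3(y_{13})=a_1(y_{13})+1.
\]
Each has uniform marginals. The points $y_{23},y_{12},y_{13}$ form an
arithmetic progression with difference $x_1+x_2+x_3$. If this difference is
zero, the relations are contradictory. Otherwise the three points are
distinct. Any two answers satisfying their relation then prescribe the third
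at two distinct points, and so extend to exactly one winning triple. The
uniform law on winning triples therefore has the required pair marginals.
Lemma~\ref{lem:pair} applies with $N=q$, $\beta=1/q$ and $b=q^2$. It gives
$\omega(G)\le2/3$ and $E(G)=-\ln(1-1/q)\le1/(q-1)$.
\end{proof}

In the last game, extend $F_{[3]}$ arbitrarily to a strategy on the blocked
triples. Its marginals agree with the $F_S$ outside a set of questions of
probability $1/q$. It wins with probability $1-1/q$, so its average total
variation distance from every NS strategy is at least $1/3-1/q$. Thus, when
errors are averaged over questions, the alphabet-independent stability
discussed in \cite{lw} fails for three players even with uniform questions.

\subsection{A rate independent of the questions}
Stability does hold for bounded answer sets. We deduce it from the following
theorem of Austin and Tao \cite[Section~1.3]{at}, which extends results of
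Alon and Shapira and of R\"odl and Schacht.

Fix finite colour sets $\mathcal K_1,\dots,\mathcal K_k$, with
$|\mathcal K_k|\ge2$. A coloured hypergraph assigns a colour in
$\mathcal K_l$ to every ordered $l$-tuple of distinct vertices, for $l\le k$.
Fix a property closed under isomorphism and under restriction to vertex
subsets. For every $\alpha_0>0$ there are $r\ge1$ and $\delta_0>0$ such that
the following holds. Suppose a finite hypergraph has at least $r$ vertices,
and all but a fraction $\delta_0$ of its $r$-vertex restrictions have the
property. Then some hypergraph on the same vertices has the property, and
its restriction to a $k$-vertex subset differs from the original one for at
most a fraction $\alpha_0$ of these subsets.

We need a partite form. Given maps $c_S:[N]^S\to\mathcal C$ for the nonempty
sets $S\subseteq[k]$, call $(c_S(x_S))_S$ the \emph{pattern} at $x\in[N]^k$.

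\begin{lemma}[Partite repair]
\label{lem:repair}
Fix a finite set $\mathcal C$, a set of forbidden patterns, and
$0<\alpha<1$. There are $\delta_1>0$ and $N_0$ with the following property.
If $N\ge N_0$ and at most $\delta_1N^k$ points have a forbidden pattern, then
the maps $c_S$ can be changed so that no point has a forbidden pattern and
the pattern changes at no more than $\alpha N^k$ points.
\end{lemma}
\begin{proof}
Use the vertex set $[k]\times[N]$. Colour the vertex $(i,x_i)$ by the label
$i$ together with $c_{\{i\}}(x_i)$. For $|S|\ge2$, colour the tuple
$((i,x_i))_{i\in S}$, listed by increasing $i$, by $c_S(x_S)$. Give all other
tuples a new colour, and forbid every pattern containing it. Consider the
property that no $k$ vertices with labels $1,\dots,k$ display a forbidden
pattern. It is closed under isomorphism and restriction.

Take $r,\delta_0$ from the theorem with $\alpha_0=\alpha e^{-k}$, and put
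$N_0=r$ and $\delta_1=\delta_0r^{-k}$. A random $r$-vertex subset violates
the property with probability at most $\delta_1N^k(r/(kN))^k\le\delta_0$. The
theorem gives a hypergraph with the property in which at most
$\alpha_0\binom{kN}k\le\alpha N^k$ subsets of size $k$ have changed. In
particular, the subset belonging to some point $x^*$ is unchanged.

Some labels may have changed. Put $\psi_i(y)=y$ if $(i,y)$ still has label
$i$, and $\psi_i(y)=x_i^*$ otherwise. Read the new value of $c_S(x_S)$ from
the repaired hypergraph at the vertices $(i,\psi_i(x_i))$, $i\in S$. These
vertices have the correct labels, so no new pattern is forbidden. Every
point whose subset is unchanged keeps its pattern.
\end{proof}

\begin{lemma}[Stability for independent questions]
\label{lem:stability}
For all $k,s$ and $0<\epsilon<1$ there is $\delta>0$ with the following
property. Let $\mu$ be a product law and let $|\cA_i|=s$ for all $i$. Let $Q$
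be a strategy, and write $Q(\cdot\mid x)_S$ for its marginal on $S$. Suppose
that for every nonempty proper $S$ there is a conditional distribution $Q_S$
with
\[
 \E_\mu\TV\bigl(Q(\cdot\mid X)_S,\,Q_S(\cdot\mid X_S)\bigr)\le\delta.
\]
Then some NS strategy $P$ satisfies
$\E_\mu\TV(P(\cdot\mid X),Q(\cdot\mid X))\le\epsilon$.
\end{lemma}
\begin{proof}
Choose $\eta>0$ with $(1+3^{k+1}s^k)\eta\le\epsilon/2$. For each nonempty
$S$, fix a finite $\eta$-net in total variation of the laws on $\cA_S$, and
let $\mathcal C$ be the disjoint union of these nets. Allow a pattern
$(c_S)_S$ exactly when each $c_S$ lies in the net for $S$ and is within
$3\eta$ of the marginal of $c_{[k]}$ on $S$. Take $\delta_1,N_0$ from
Lemma~\ref{lem:repair} with $\alpha=\epsilon/4$, and put
$\delta=2^{-k-1}\eta\delta_1$.

Choose $N\ge N_0$ and a product law $\mu'$ with
$\TV(\mu,\mu')\le\min(\delta,\epsilon/4)$, all of whose marginal
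probabilities are positive multiples of $1/N$. Split each question $x_i$ into
$N\mu_i'(x_i)$ copies. The new questions are uniform on $[N]^k$, and the
hypothesis holds for them with $2\delta$. It suffices to find an NS strategy
for the new questions at average distance at most $3\epsilon/4$ from $Q$.
Indeed, each player can privately choose a uniform copy of their question.
This preserves the NS conditions and, by convexity, does not increase the
average distance under $\mu'$.

Let $c_S(x_S)$ be a net point within $\eta$ of $Q_S(\cdot\mid x_S)$, where
$Q_{[k]}=Q$. The pattern at $x$ can be forbidden only if one of the distances
in the hypothesis exceeds $\eta$ at $x$. By Markov's inequality, this happens
for a fraction at most $2^{k+1}\delta/\eta=\delta_1$ of the points. Apply
Lemma~\ref{lem:repair}, and let $R(\cdot\mid x)$ be the repaired value of
$c_{[k]}(x)$. The average distance between $R$ and $Q$ is at most
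$\eta+\epsilon/4$. Moreover, at \emph{every} $x$, changing $x_i$ changes the
marginal $R(a_{-i}\mid x)$ of the other players by at most $6\eta$.

It remains to remove this uniform error. Define linear maps on real arrays by
\[
 (\Pi_iR)(a\mid x)=R(a\mid x)+\frac1s
 \Bigl[\frac1N\sum_{x_i'}R(a_{-i}\mid x_i',x_{-i})-R(a_{-i}\mid x)\Bigr].
\]
The map $\Pi_i$ acts only on the indices $(x_i,a_i)$, so these maps commute.
It preserves normalization and has norm at most $3$ for the supremum norm.
For any array in its range, the sum over $a_i$ does not depend on $x_i$. Thus
$R'=\Pi_1\cdots\Pi_kR$ is normalized and satisfies all NS equalities,
although it may have negative entries. Since
$\|\Pi_iR-R\|_\infty\le6\eta$, telescoping gives
\[
 \|R'-R\|_\infty\le6\eta\sum_{i=1}^k3^{i-1}\le\rho:=3^{k+1}\eta.
\]
Put $P=(R'+\rho)/(1+\rho s^k)$, adding $\rho$ to every entry. Then
$P\ge R/(1+\rho s^k)$. Hence $P$ is an NS strategy within $\rho s^k$ of $R$
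at every question. Its average distance from $Q$ is at most
$\rho s^k+\eta+\epsilon/4\le3\epsilon/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}(i)]
We may assume $\epsilon<1$. Duplicating answers changes neither $\omega$ nor
$\omega_n$, so assume also that $|\cA_i|=s$. Let $\delta$ be given by
Lemma~\ref{lem:stability} for $\epsilon/2$. Put
$\zeta=\min(\delta/2,\epsilon/4)$ and $\gamma_0=2\zeta^2$.

Suppose that $J(\tau)\le\gamma_0$. Put $Q=\tau_{A\mid X}$ and
$Q_S=\tau_{A_S\mid X_S}$. By \eqref{eq:K}, \eqref{eq:KJ} and Pinsker's
inequality,
\[
 \TV(\tau,\mu Q)=\TV(\tau_X,\mu)\le\zeta,\qquad
 \TV(\tau_{XA_S},\mu Q_S)\le\zeta.
\]
The triangle inequality verifies the hypothesis of
Lemma~\ref{lem:stability}. The NS strategy supplied by that lemma shows that
\[
 \omega(G)\ge\E_\tau V-\zeta-\epsilon/2>\E_\tau V-\epsilon.
\]
Thus $E(G,t)\ge\gamma_0$ whenever $t\ge\omega(G)+\epsilon$, and
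Theorem~\ref{thm:main} gives the claim.
\end{proof}

\end{document}
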